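\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\EE{{\mathbb E}}
\def\poly{{\mathrm{poly}}}
\newcommand{\eps}{\varepsilon}

\title{Approximate Spherical Range Counting by Comparing Short Keys}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{range counting, high dimensions, binary embeddings}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ weighted points in $\RR^d$, we want to answer the following query: for a point $q$, return the total weight of a subset that contains all points within distance $1$ of $q$ and no point farther than $1+\eps$. Kalavas and Psarros (SoCG 2026) achieved near-linear space and query time $n^{1-\Theta(\eps^4/\log(1/\eps))}+t_q^{\varrho}n^{1-\varrho}$, where $\varrho=\Theta(\eps^2)$ and $t_q$ counts the points at distance between $1$ and $1+\eps$ from $q$. We give a short proof of a stronger theorem: for constant $\eps$, linear space suffices for query time $n^{1-\Theta(\eps^2)}$, whatever the value of $t_q$. Every point receives a constant number of short random keys, each of which estimates its distance from the query. We add up bucket totals according to the first key, and then correct the sum on the few points for which another key disagrees with the first.
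\end{abstract}

\section{Introduction}

A range counting data structure stores a set of weighted points and returns the total weight inside a query range. For Euclidean balls, the known exact solutions degrade quickly as the dimension grows, so it is natural to tolerate mistakes near the boundary of the ball.

In the \emph{approximate spherical range counting} problem, the input is a set $P\subset\RR^d$ of $n$ points, a weight $w_p\in\RR$ for each $p\in P$, and a parameter $\eps\in(0,1)$. The radius is fixed in advance and scaled to $1$. A \emph{valid answer} to a query $q\in\RR^d$ is a number $\sum_{p\in S}w_p$, where
\[
P\cap B(q,1)\;\subseteq\; S\;\subseteq\; P\cap B(q,1+\eps),
\]
and $B(q,r)$ is the closed ball of radius $r$ around $q$. There is freedom in the choice of $S$, but the sum must be exact. We write $t_q$ for the number of points of $P$ in $B(q,1+\eps)\setminus B(q,1)$.

\subparagraph*{Related work}
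Arya and Mount~\cite{AM00} treat this problem in fixed dimension. In high dimensions, one can tabulate answers after a dimension reduction, using $n^{\poly(1/\eps)}$ space~\cite{HIM12,CLM08}. One can also list the near points by locality-sensitive hashing~\cite{ALRW17}, paying for each of them. Other hashing methods allow an error in the count itself~\cite{WCN18,AIMN23,ABS25}.

The closest work is that of Kalavas and Psarros~\cite{KP26}. Their main theorem gives space $\tilde O(n)$, preprocessing time $O(dn)+n^{O(\eps^{-2}\log(1/\eps))}$, and query time
\begin{equation}\label{eq:kp}
n^{1-\Theta(\eps^4/\log(1/\eps))}+t_q^{\varrho}\,n^{1-\varrho},\qquad \varrho=\Theta(\eps^2),
\end{equation}
with success probability $1-n^{-c}$ for each query. There, $\eps$ and $c$ are constants, and \eqref{eq:kp} leaves out the time to read and project $q$. Their proof adapts the method of Chazelle and Welzl~\cite{CW89}. It finds a rarely stabbed pair of points using $\eps$-nets and terminal embeddings, builds a spanning tree from such pairs by multiplicative weights, and converts it into a partition tree. Each node of that tree then needs a hashing structure to guide the search. We are not aware of another proof.

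\subparagraph*{Our Results}
We prove a stronger theorem without building any tree. \Cref{table} compares the bounds.

\begin{theorem}[Simplified version of \Cref{thm:final}]
For every constant $\eps\in(0,1)$, approximate spherical range counting can be solved, with high probability for each query, in $O(n)$ space, $O(dn)+n^{O(1)}$ preprocessing time, and $\tilde O(d)+n^{1-\Theta(\eps^2)}$ query time.
\end{theorem}

The idea is as follows. A random key of $\frac14\log_2 n$ bits estimates the distance from a point to the query, and the estimate is good for all but about $n^{1-\Theta(\eps^2)}$ points. There are only $O(n^{1/4})$ keys, so we can afford to visit every bucket and add up the totals of those that look near. The difficulty is to find the points with a bad estimate without looking at the others.

We look instead for points whose estimate is \emph{contradicted} by one of $O(\eps^{-2})$ further independent keys. There are few such points, since a contradiction requires a bad estimate. They are easy to list, since a pair of keys takes only $O(\sqrt n)$ values. For every other point, the first estimate is close to the average of all its estimates, and this average is accurate with high probability. The argument does not depend on where a point lies relative to the ball, which is why $t_q$ disappears.

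Several ingredients are borrowed. The random bit in our keys, and the formula for its collision probability, are due to Boufounos~\cite{B12}; see also~\cite{BRM17}. Tables indexed by short distance sketches go back to Kushilevitz, Ostrovsky and Rabani~\cite{KOR00}. Kalavas and Psarros~\cite[Section~3]{KP26} already enumerate all short Hamming keys, and bound the number of misplaced points by Markov's inequality, in order to find one near and one far point. Indexing the blocks of a long code separately is the basis of multi-index hashing~\cite{NPF14}, and pairs of short keys serve as table addresses in~\cite{ADIIM06}. What we add is the use of disagreements between keys to correct a sum of bucket totals.

\subparagraph*{Organization}
\Cref{sec:prel} fixes the notation and the model. \Cref{sec:keys} analyzes the keys. \Cref{sec:count} builds the data structure, and ends by applying a standard dimension reduction to put the bounds in the form used in~\cite{KP26}.

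\begin{table}[h]
\caption{Bounds for constant $\eps$ and $d=O(\log n)$. Here $k_q=|P\cap B(q,1+\eps)|$.}\label{table}
\centering
\begin{tabular}{cccc}
\hline
\textbf{Method} & \textbf{Space} & \textbf{Prep.\ time} & \textbf{Query time}\\\hline
Reporting~\cite{ALRW17} & $n^{1+o(1)}$ & $n^{1+o(1)}$ & $n^{1-\Theta(\eps^2)+o(1)}+k_qn^{o(1)}$\\
Tabulation~\cite{HIM12} & $n^{\poly(1/\eps)}$ & $n^{\poly(1/\eps)}$ & $\tilde O(1)$\\
Partition tree~\cite{KP26} & $\tilde O(n)$ & $n^{\poly(1/\eps)}$ & see \eqref{eq:kp}\\
\Cref{thm:count} & $O(n)$ & $\tilde O(n)$ & $n^{1-\Theta(\eps^2)}$\\\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prel}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the Hamming distance on bit strings. We let $[L]=\{1,\dots,L\}$, and $\mathbf 1[\cdot]$ is the indicator of a condition. The notation $\tilde O$ hides powers of $\log n$. We assume $n\ge2$ and allow $P$ to contain repeated points. The query is fixed, and probabilities refer to the preprocessing.

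Hoeffding's inequality~\cite{H63} states that the average of $m$ independent $\{0,1\}$-valued variables differs from its mean by more than $\gamma$ with probability at most $2e^{-2\gamma^2m}$.

\subsection{Embeddings}
The following two forms of the Johnson--Lindenstrauss lemma are used only in \Cref{thm:final}, to remove $d$ from the space bound and a logarithm from the $dn$ term of the preprocessing time.

\begin{theorem}\label{thm:jl}
Let $\eta,\delta\in(0,1/2)$. Each of the following random matrices $A$ has the property that, for every fixed $x$, $\bigl|\|Ax\|^2-\|x\|^2\bigr|\le\eta\|x\|^2$ with probability at least $1-\delta$.
\begin{enumerate}
\item {\rm(\cite{CCF02,TZ04})} $A$ has $O(\eta^{-2}\delta^{-1})$ rows, and column $j$ has a single nonzero entry $\sigma(j)\in\{\pm1\}$, in row $\tau(j)$. Here $\sigma$ and $\tau$ are independently chosen $4$-wise independent hash functions.
\item {\rm(\cite[Theorem~2.2]{CW09}; see also~\cite{KN10})} $A$ has $m=O(\eta^{-2}\log(1/\delta))$ rows, and its entries are uniform in $\{\pm1/\sqrt m\}$ and $O(\log(1/\delta))$-wise independent.
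\end{enumerate}
\end{theorem}

\subsection{Model}
As in~\cite{KP26}, we work in the real RAM with a floor function, and we can sample Gaussian and uniform variables. A key has fewer bits than an array index, so it fits in one word. As usual, an $r$-wise independent hash function is stored in $O(r)$ words and evaluated in $O(r)$ time.

\section{Distance Estimates from Short Keys}\label{sec:keys}

We first need a random bit that separates two points with a probability that grows with their distance. The formula below is from~\cite{B12}; we include its proof.

\begin{lemma}\label{lem:bit}
Let $g\sim N(0,\pi^{-2}I_d)$ and let $s$ be independent and uniform in $[0,1)$. Define $f(x)=\lfloor\langle g,x\rangle+s\rfloor \bmod 2$. Then $\Pr[f(p)\ne f(q)]=\phi(\|p-q\|)$ for all $p,q\in\RR^d$, where
\[
\phi(r)=\frac12-\frac4{\pi^2}\sum_{j=1,3,5,\dots}\frac{e^{-j^2r^2/2}}{j^2}.
\]
The function $\phi$ is increasing on $[0,\infty)$, and $\phi(1+\eps)-\phi(1)>\eps/10$ for all $\eps\in(0,1)$.
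\end{lemma}
\begin{proof}
Fix $g$ and put $z=\langle g,p-q\rangle$. The fractional part of $\langle g,q\rangle+s$ is uniform. So the two floors differ by $\lfloor z\rfloor+1$ with probability $z-\lfloor z\rfloor$, and by $\lfloor z\rfloor$ otherwise. Their difference is therefore odd with probability
\[
\operatorname{dist}(z,2\ZZ)=\frac12-\frac4{\pi^2}\sum_{j=1,3,5,\dots}\frac{\cos(j\pi z)}{j^2},
\]
by the absolutely convergent Fourier series of the triangle wave. Now average over $g$. With $r=\|p-q\|$ we have $\pi z\sim N(0,r^2)$, so $\EE[\cos(j\pi z)]=e^{-j^2r^2/2}$. This gives the formula.

Every term of the sum defining $\phi$ decreases with $r$. Keeping only $j=1$, and using $re^{-r^2/2}\ge2e^{-2}$ on $[1,2]$, we get
\[
\phi(1+\eps)-\phi(1)\ge\frac4{\pi^2}\int_1^{1+\eps}re^{-r^2/2}\,dr\ge\frac{8\eps}{\pi^2e^2}>\frac{\eps}{10}.\qedhere
\]
\end{proof}

For the rest of the paper, set
\[
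\gamma=\frac{\eps}{60},\qquad \rho=\frac{\gamma^2}{4}=\frac{\eps^2}{14400},\qquad \theta=\phi(1)+3\gamma,\qquad k=\Bigl\lceil\tfrac14\log_2n\Bigr\rceil ,
\]
where $\phi(1)\approx0.2537$ is an absolute constant. A \emph{key function} $h:\RR^d\to\{0,1\}^k$ consists of $k$ independent copies of $f$. Given independent key functions $h_1,\dots,h_L$ and a query $q$, define
\[
D_i(p)=\frac{\|h_i(p)-h_i(q)\|_1}{k},\qquad \bar D(p)=\frac1L\sum_{i=1}^LD_i(p),\qquad \mu(p)=\phi(\|p-q\|).
\]
Then $D_i(p)$ and $\bar D(p)$ are averages of $k$ and $Lk$ independent bits of mean $\mu(p)$, respectively. Since $2\gamma^2k\ge2\rho\ln n$, Hoeffding's inequality gives
\begin{equation}\label{eq:tail}
\Pr\bigl[|D_i(p)-\mu(p)|>\gamma\bigr]\le2n^{-2\rho},\qquad
\Pr\bigl[|\bar D(p)-\mu(p)|>\gamma\bigr]\le2n^{-2\rho L}.
\end{equation}

\section{Spherical Range Counting}\label{sec:count}

We begin with a data structure that is very rarely wrong, but is allowed to give up. This lemma is the heart of the proof.

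\begin{lemma}\label{lem:main}
For every integer $L\ge1$, there is a randomized data structure with space $O(L(n+d\log n))$, preprocessing time $O(Ldn\log n)$, and query time $O(Ld\log n+L^2n^{1-\rho})$, which on each query either returns a number or gives up. For each query $q$,
\begin{itemize}
\item it returns an invalid answer with probability at most $2n^{1-2\rho L}$, and
\item it gives up with probability at most $n^{-\rho}$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Data Structure.} Sample key functions $h_1,\dots,h_L$. Store them, along with the weight and the $L$ keys of every point. For all $i\in[L]$ and $a,b\in\{0,1\}^k$, store
\[
W[a]=\sum_{p\in P:\;h_1(p)=a}w_p,\qquad\quad T_i[a,b]=\{p\in P\mid h_1(p)=a,\ h_i(p)=b\},
\]
the latter as a list of indices, together with its length. For each $i$, the lists $T_i[\cdot,\cdot]$ partition $P$, and there are $4^k\le4\sqrt n$ of them. The bounds on space and preprocessing follow.

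\emph{Query Algorithm.}
\begin{enumerate}
\item Tabulate $\delta_i(a)=\|a-h_i(q)\|_1/k$ for all $i\in[L]$ and $a\in\{0,1\}^k$. Now $D_i(p)=\delta_i(h_i(p))$ is available in constant time.
\item Select all lists $T_i[a,b]$ with $|\delta_1(a)-\delta_i(b)|>2\gamma$, and let $Z$ be their total length. If $Z>4Ln^{1-\rho}$, give up.
\item Compute the union $X$ of the selected lists, and return
\[
\sum_{a:\;\delta_1(a)\le\theta}W[a]\;+\;\sum_{p\in X}w_p\Bigl(\mathbf 1[\bar D(p)\le\theta]-\mathbf 1[D_1(p)\le\theta]\Bigr).
\]
\end{enumerate}
Steps 1 and 2 take $O(Lkd+L4^k)$ time. Step 3 takes $O(2^k+LZ)$ time, if we mark points temporarily to skip duplicates. This proves the query bound.

\emph{Correctness.} By construction, $p\in X$ if and only if $|D_1(p)-D_i(p)|>2\gamma$ for some $i$. Put $E(p)=\bar D(p)$ for $p\in X$, and $E(p)=D_1(p)$ for $p\notin X$. The first sum in Step 3 is the weight of $\{p\mid D_1(p)\le\theta\}$. Hence the number returned is exactly the weight of
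\[
S=\{p\in P\mid E(p)\le\theta\}.
\]
If $p\notin X$, then every $D_i(p)$ is within $2\gamma$ of $D_1(p)$, and so is their average. Thus $|E(p)-\bar D(p)|\le2\gamma$ for every $p\in P$.

By \eqref{eq:tail} and a union bound, with probability at least $1-2n^{1-2\rho L}$ we have $|\bar D(p)-\mu(p)|\le\gamma$ for all $p\in P$. In that event $|E(p)-\mu(p)|\le3\gamma$ for all $p\in P$. Since $6\gamma=\eps/10$, \Cref{lem:bit} gives
\begin{align*}
\|p-q\|\le1&\implies E(p)\le\phi(1)+3\gamma=\theta,\\
\|p-q\|>1+\eps&\implies E(p)\ge\phi(1+\eps)-3\gamma>\theta .
\end{align*}
So the weight of $S$ is a valid answer.

\emph{Probability of giving up.} The number $Z$ counts the pairs $(i,p)$ with $|D_1(p)-D_i(p)|>2\gamma$. For such a pair, one of $D_1(p)$ and $D_i(p)$ is more than $\gamma$ away from $\mu(p)$. By \eqref{eq:tail}, $\EE[Z]\le4Ln^{1-2\rho}$. Markov's inequality yields $\Pr[Z>4Ln^{1-\rho}]\le n^{-\rho}$.
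\end{proof}

Independent repetition makes it unlikely that we give up.

\begin{theorem}\label{thm:count}
Let $P\subset\RR^d$ be a set of $n$ points with real weights, let $\eps\in(0,1)$, and let $c>0$ be a constant. There is a data structure for approximate spherical range counting with space $O(\eps^{-4}(n+d\log n))$, preprocessing time $O(\eps^{-4}dn\log n)$, and worst-case query time $O(\eps^{-4}d\log n+\eps^{-6}n^{1-\rho})$, where $\rho=\eps^2/14400$. Each query receives a valid answer with probability at least $1-n^{-c}$.
\end{theorem}
\begin{proof}
Let $L=\lceil(c+2)/\rho\rceil=O(\eps^{-2})$. If $n<L$, storing and scanning $P$ meets the bounds. Otherwise, build $L$ independent copies of the structure of \Cref{lem:main}, each with parameter $L$. Return the answer of the first copy that does not give up, or $0$ if there is none. The probability that all copies give up, or that some copy returns an invalid answer, is at most
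\[
n^{-\rho L}+L\cdot2n^{1-2\rho L}\le n^{-c-2}+2n^{-2c-2}\le n^{-c}.\qedhere
\]
\end{proof}

Finally, we project the input first, as in~\cite{KP26}. We use a projection that is cheap to store and to apply.

\begin{theorem}\label{thm:final}
Let $P\subset\RR^d$ be a set of $n$ points with real weights, and let $\eps\in(0,1)$ and $c>0$ be constants. There is a data structure for approximate spherical range counting with space $O(n)$ and preprocessing time $O(dn)+\poly(n/\eps)$. It projects a query in $O(d\log^2n)$ time and then answers it in $O(n^{1-\eps^2/57600})$ time. Each query receives a valid answer with probability at least $1-n^{-c}$. The factors hidden in the space and query bounds are polynomial in $1/\eps$.
\end{theorem}
\begin{proof}
Take $\eta=\eps/10$ and $\delta=n^{-c-2}/2$. Let $A=A_2A_1$, where $A_1$ and $A_2$ are independent matrices from parts 1 and 2 of \Cref{thm:jl}. Then $A_1$ has $\poly(n/\eps)$ rows, $A$ has $m=O(\eps^{-2}\log n)$ rows, and $A$ is stored in $O(\log n)$ words. Computing $A_2(A_1p)$ for all $p\in P$ takes $O(dn)+\poly(n/\eps)$ time. Column $j$ of $A$ is $\sigma(j)$ times column $\tau(j)$ of $A_2$, so $Aq$ can be computed in $O(dm\log n)$ time.

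With probability at least $1-2n\delta=1-n^{-c-1}$, we have $\|Ap-Aq\|\in(1\pm\eta)\|p-q\|$ for all $p\in P$. In that event, points of $P\cap B(q,1)$ are mapped to within distance $1+\eta$ of $Aq$. Points of $P$ outside $B(q,1+\eps)$ are mapped to distance more than $(1-\eta)(1+\eps)\ge(1+\eta)(1+\eps/2)$. It therefore suffices to apply \Cref{thm:count} in $\RR^m$ to the points $Ap/(1+\eta)$ and the query $Aq/(1+\eta)$, with parameters $\eps/2$ and $c+1$. The total failure probability is at most $2n^{-c-1}\le n^{-c}$.
\end{proof}

\Cref{thm:final} contains the main theorem of~\cite{KP26}. The space is $O(n)$, and $\poly(n/\eps)\le n^{O(\eps^{-2}\log(1/\eps))}$. After the projection, the query time is bounded by the first term of \eqref{eq:kp} alone. (As usual, $\log(1/\eps)$ is read as being at least $1$.)

\begin{remark}
The comparison extends to $\eps$ that depends on $n$. If $\eps\ge1/\sqrt{\log n}$, our $\poly(1/\eps)$ factors are polylogarithmic in $n$, and such factors are also dropped in the derivation of \eqref{eq:kp}. For smaller $\eps$, the bound \eqref{eq:kp} is $\Omega(n)$, and one can simply scan the projected points. This takes $O(\eps^{-2}n\log n)$ time and space, which is the space that the construction of~\cite{KP26} also needs to store them.
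\end{remark}

\begin{remark}
The subtraction in Step 3 can be avoided. If $P$ is sorted by $h_1$, then $S\setminus X$ is a union of at most $2^k+|X|$ intervals. A balanced tree of partial sums gives the weight of each interval in $O(\log n)$ additions, and the points of $S\cap X$ are added one by one. So the weights may come from any commutative semigroup, at the cost of a factor $O(\log n)$ in the query time.
\end{remark}

\end{document}
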